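# Approximation Schemes for Minimum-Weight Feedback Vertex Set in Minor-Free and Pseudo-Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized $(1+\varepsilon)$-approximation algorithm for minimum-weight feedback vertex set in graphs that exclude a fixed minor, and in intersection graphs of pseudo-disks. It runs in time $2^{\mathrm{poly}(1/\varepsilon)}n^{O(1)}$. Earlier approximation schemes required either unit weights or bounded genus.

The unweighted schemes rely on local search or on a small set whose removal bounds the treewidth, and both approaches fail with weights. We combine an exchange argument with a sampling-based decomposition of sparse intersection graphs, which may have other uses.

## 1 Introduction

Let $G=(V,E)$ be a graph on $n$ vertices with positive weights $w(v)$. A ***feedback vertex set*** is a set of vertices that meets every cycle. We want one of minimum weight.

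In general graphs the problem has a 2-approximation [BBF99, BG96]. It is at least as hard to approximate as vertex cover, so it has no PTAS unless P = NP.

More is known for special graphs with unit weights. Kleinberg and Kumar [KK01] gave a PTAS for planar graphs. There are efficient schemes for minor-free graphs and unit disk graphs [FLS18], and for disk graphs [LPS+23]. Le and Zheng [LZ18] showed that local search is a PTAS in minor-free graphs. For arbitrary weights, Cohen-Addad *et al.* [CCK+16] gave a PTAS for graphs of bounded genus, using the surface embedding. This left the weighted problem open in minor-free graphs. As far as we know, no PTAS was known there, or in disk graphs.

This paper settles both cases. Two examples show why the unweighted methods do not extend. Local search with bounded exchanges cannot trade one heavy vertex for many light ones. The method of [FLS18] deletes a set of cost $\varepsilon\cdot\mathrm{opt}$ that makes the treewidth bounded, and with weights no such set need exist. To see this, take a large grid of very heavy vertices and subdivide each vertical edge by a light vertex.

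**Reducing the weight by exchange.** Chan and Har-Peled [CH12] analyzed local search for pseudo-disks through the contact graph of the computed solution and the optimal one, which they showed to be planar. We use the sparsity of such contact graphs to compare a 2-approximation with the optimum. This identifies vertices that can be deleted at once, and a set $Z$ of candidates of total weight $\mathrm{poly}(1/\varepsilon)\cdot\mathrm{opt}$. The other vertices form trees, each of which can be contracted to bounded size. See Section 3.

**Reducing the treewidth by sampling.** We can now afford to delete a small fraction of $Z$, but not the contracted trees. Absorbing the trees into their neighbors takes us outside minor-free graphs, into sparse intersection graphs of connected regions. In Section 4 we show that in every such graph, deleting an $\eta$ fraction of the weight leaves treewidth $\mathrm{poly}(1/\eta)$. That is, these graphs are fractionally treewidth-fragile [Dvo16], as minor-free graphs are known to be [DDO+04].

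The proof rests on the other main idea of [CH12]. Order the objects so that each has few earlier neighbors, draw a sample, keep the sampled objects that have no earlier sampled neighbor, and count with Clarkson's technique [CS89]. In [CH12] the resulting independent set is the output. Here it is a set of obstacles that breaks the light vertices into pieces with few heavy neighbors.

**Discussion.** The outline, first bounding the total weight and then deleting a fraction of it, follows Baker [Bak94] and Klein [Kle08]. Our deletion rule is an approximate, weighted relative of the flower rule in kernelization [Tho10]. Separators that spare a few heavy objects appear in [AHW19, Dvo22]. Repeatedly reducing a parameter to about its logarithm, at summable cost, is borrowed from Varadarajan [Var10].

## 2 Preliminaries

Fix $h\ge5$. Hidden constants may depend on $h$. There is an integer $\kappa$ such that every $K_h$-minor-free graph on $m$ vertices has at most $\kappa m$ edges [Mad67]. We assume $\varepsilon<1/2$.

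A graph is ***$D$-sparse*** if every subgraph has at most $D$ times as many edges as vertices. Applying this to the vertices of weight at least $\lambda$ and integrating over $\lambda$ gives
$$\sum_{uv\in E}\min(w(u),w(v))\le D\,w(V).\tag{1}$$

A graph is ***$d$-degenerate*** if its vertices can be ordered so that each has at most $d$ earlier neighbors. The word *earlier* always refers to such an order. A $d$-degenerate graph is $d$-sparse, and a $D$-sparse graph is $2D$-degenerate. For $M\subseteq V$, let $I(M)$ consist of the vertices of $M$ that have no earlier neighbor in $M$. This is an independent set.

Call $G$ a ***region graph*** if there are a $K_h$-minor-free *host* graph and nonempty connected sets $R_v$ of host vertices, such that $uv\in E$ exactly when $R_u\cap R_v\ne\emptyset$. We use the following separator theorem.

**Theorem 2.1** ([Lee17, KL24]; see also [DRSW26]). *In a region graph with $N$ vertices and $m$ edges one can find, in randomized polynomial time, $O(\sqrt m)$ vertices whose removal leaves components of at most $2N/3$ vertices. The host need not be given.*

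A graph is ***$d$-tame*** if it is a $d$-degenerate region graph and all its triangle-free induced subgraphs are $K_h$-minor-free. A $K_h$-minor-free graph is $O(1)$-tame, with its 1-subdivision as the host.

A family of Jordan regions is a family of ***pseudo-disks*** if any two boundaries meet at most twice. We assume that the arrangement is given.

**Lemma 2.2.** *At the cost of a factor $1+\varepsilon$, the problem for pseudo-disk graphs reduces to the problem for $O(1/\varepsilon)$-tame graphs.*

*Proof.* We use local ratio [BE85]. Let $t=\lceil2/\varepsilon\rceil+2$. While some point lies in $t$ objects of positive weight, subtract their minimum weight from all $t$ of them. Every feedback vertex set contains at least $t-2$ of these objects. Hence, for the subtracted weights, any solution is within a factor $t/(t-2)\le 1+\varepsilon$ of any other. Put the objects of remaining weight zero into the solution.

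The other objects have depth less than $t$, so any $m$ of them have $O(tm)$ intersecting pairs [CH12, Section 4, with all $x_i=1/t$]. Their intersection graph is a region graph with a planar host. Finally, triangle-free pseudo-disk graphs are planar [Kra96]. ∎

The next lemma is our version of the contact graph bound of [CH12]. For a $d$-tame graph we put $D=(d+1)\kappa$.

**Lemma 2.3.** *Let $G$ be $d$-tame, let $F\subseteq V$ induce a forest, and let $Z\subseteq V\setminus F$. Suppose that no triangle has one vertex in $Z$ and two in $F$. Then, for any disjoint subtrees of $F$, the bipartite graph that joins each subtree to its neighbors in $Z$ is $D$-sparse.*

*Proof.* Consider $Z'\subseteq Z$ and $N$ of the subtrees. Split $Z'$ into $d+1$ independent sets. For each such set $I$, the graph $G[I\cup F]$ is triangle-free and hence $K_h$-minor-free. Contracting the subtrees shows that $I$ contributes at most $\kappa(|I|+N)$ edges. Now sum over $I$. ∎

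## 3 Reduction by Exchange: Bounding the Weight

### 3.1 The algorithm

Let $G$ be $d$-tame and put $\delta=\varepsilon/(4D+8)$. Compute a 2-approximate solution $S$. We maintain a partition $V=X\cup Z\cup F$, starting from $X=\emptyset$, $Z=S$ and the forest $F=V\setminus S$. The vertices of $X$ will be part of the output. To ***promote*** a vertex is to move it from $F$ to $Z$.

**Rounds 1 and 2.** These rounds differ only in the meaning of two terms, defined for $s\in S\setminus X$ and $v\in F$.

- In round 1, an *$s$-cycle* is a triangle formed by $s$ and two vertices of $F$. A *fan* at $v$ is a set of neighbors of $v$ in $S\setminus X$.
- In round 2, an *$s$-cycle* is any cycle of $G[F\cup\{s\}]$. The *branches* at $v$ are the components left when $v$ is removed from its tree. A *fan* at $v$ is a subset of $S\setminus X$ in which the members not adjacent to $v$ can be matched to distinct branches, each member being adjacent to its branch.

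Each round has two steps.

1. Promote, simultaneously, every $v\in F$ that has a fan of total weight at least $\varepsilon w(v)$ in which each member weighs at most $\delta w(v)$.
2. For each $s\in S\setminus X$, compute a minimum-weight set $B_s\subseteq F$ that meets all $s$-cycles. Move $s$ to $X$ if $w(B_s)>w(s)/\delta^2$. Then promote the vertices of all the other sets $B_s$.

Step 1 is a bipartite matching computation. Step 2 is dynamic programming on a graph of treewidth at most two. After round 1, Lemma 2.3 applies to $S\setminus X$ and $F$. From the end of round 2 on,

$(\ast)$ *every vertex of $Z$ has at most one neighbor in each tree of $F$.*

Step 2 ensures this for the vertices of $S$. It holds for promoted vertices because $V\setminus S$ is a forest.

**Round 3.** Let $T$ be a tree of $F$. Call its $2D$ heaviest neighbors in $Z$ ***principal*** (all of them, if there are fewer), and call its other neighbors in $Z$ ***secondary***. Let $W_T$ be the total weight of the secondary neighbors.

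The ***spine*** of $T$ is the smallest subtree that contains all vertices adjacent to principal neighbors. These vertices and the branching vertices of the spine cut it into $O(D)$ paths. Let $Q_T$ consist of these vertices, the branching vertices, and a lightest inner vertex of each path that has one.

Root $T$. Give each secondary neighbor $z$ the price $w(z)$, and each principal neighbor the price $2W_T/\varepsilon$. Going from the leaves up, let $a(v)$ be the total price of the neighbors of $v$ in $Z$ plus the sum of $b(u)$ over the children $u$ of $v$. If $a(v)>(1+\varepsilon)w(v)$, *select* $v$ and put $b(v)=w(v)$. Otherwise put $b(v)=a(v)$.

Promote the selected vertices, and the vertices of $Q_T$ of weight less than $W_T/\varepsilon$. Call the remaining vertices of $Q_T$ ***special***.

**Contraction.** Form a graph $H$ from $G-X$ by contracting every edge inside the final $F$, except the spine edges incident to special vertices. The vertices of $Z$ keep their weights. A contracted vertex that contains a special vertex $q\in Q_T$ consists of $q$ and vertices off the spine. It gets weight $w(q)+W_T\le(1+\varepsilon)w(q)$. All other vertices get infinite weight.

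### 3.2 Analysis

Let $O$ be an optimal solution, of weight $\mathrm{opt}$.

**Lemma 3.1.** *Rounds 1 and 2 promote vertices of total weight $O(w(S)/\delta^2)$.*

*Proof.* This is immediate for step 2. Let $A$ be the set promoted in step 1. For each $v\in A$, fix a fan $\Phi(v)$ that caused the promotion.

In round 1, apply (1) to the edges that join each $v$ to $\Phi(v)$, using the weight $\delta w(v)$ for $v\in A$. This gives $\varepsilon w(A)\le d\,(w(S)+\delta w(A))$, so $w(A)\le2d\,w(S)/\varepsilon$.

In round 2, fix $\lambda>0$. Let $S_\lambda$ be the set of vertices of $S\setminus X$ of weight at least $\lambda$, and let $m_\lambda(v)=|\Phi(v)\cap S_\lambda|$. Call $v$ a *hub* if $m_\lambda(v)\ge2D+4$. Suppose there are $N$ hubs, and let $m$ be the sum of $m_\lambda$ over them.

Root the forest. At each hub, discard the upward branch and every downward branch that contains a hub. At most $2N$ branches are discarded, since each such downward branch can be charged to a topmost hub in it. The hubs with their remaining branches form disjoint subtrees. By Lemma 2.3,
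$$m-2N\le D(N+|S_\lambda|).$$
Since $(D+2)N\le m/2$, we get $m\le2D|S_\lambda|$.

A vertex that is not a hub has $m_\lambda(v)<2D+4$, and $m_\lambda(v)=0$ for $\lambda>\delta w(v)$. Integrating over $\lambda$ gives
$$\varepsilon w(A)\le\sum_{v\in A}w(\Phi(v))\le2D\,w(S)+(2D+4)\,\delta\,w(A).$$
Hence $w(A)\le4D\,w(S)/\varepsilon$. ∎

**Lemma 3.2.** $w(X\setminus O)\le4\varepsilon\cdot\mathrm{opt}$.

*Proof.* Fix a round. Let $F$ be the forest after step 1, and let $X'$ be the set of vertices outside $O$ that step 2 moves to $X$. For each $s\in X'$ we find a set $O_s\subseteq O\cap F$ that meets all $s$-cycles, such that

(a) the bipartite graph of the pairs $(s,v)$ with $v\in O_s$ is $D$-sparse, and

(b) for each $v$, the set $\{s:v\in O_s\}$ was a fan at $v$ in step 1.

In round 1, take $O_s$ to be the set of neighbors of $s$ in $O\cap F$.

In round 2, call the components of $F\setminus O$ *pieces*. Contract the pieces in the forest $G-O$, and root the resulting forest. We say that $s$ *owns* the pieces that are its children. Each piece has at most one owner, and $s$ owns all but at most one of the pieces adjacent to it.

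Consider a tree $T$ of $F$ that contains a piece adjacent to $s$. Choose one such piece as the *target*, taking the unowned one if it lies in $T$. For every other piece $C\subseteq T$ adjacent to $s$, put into $O_s$ the first vertex $v$ of $O$ on the path in $T$ from $C$ to the target, and *assign* $C$ to $v$. Also put into $O_s$ all neighbors of $s$ in $O\cap F$.

An $s$-cycle consists of $s$ and a path in some tree $T$ between two neighbors of $s$. If an end of the path is in $O$, then it is in $O_s$. Otherwise the ends lie in different pieces, because $G-O$ is a forest. Contract the pieces in $T$ and root it at the target. The path passes through the parent of at least one of its two end pieces, and this parent is in $O_s$.

Each piece is assigned at most once. So the vertices $v$, together with the pieces assigned to them, form disjoint subtrees, and Lemma 2.3 gives (a). Different pieces assigned to $v$ lie in different branches at $v$, which gives (b).

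We now bound $w(X')$. Let $X_1$ consist of those $s\in X'$ for which some $v\in O_s$ has $w(s)\le\delta w(v)$. These vertices $v$ were not promoted in step 1, so (b) gives $w(X_1)\le\varepsilon\cdot\mathrm{opt}$. For $s\in X_2=X'\setminus X_1$,
$$\sum_{v\in O_s}\min(w(s),w(v))\ \ge\ \delta\,w(O_s)\ \ge\ \delta\,w(B_s)\ >\ w(s)/\delta .$$
By (a) and (1), $w(X_2)/\delta\le D(w(X_2)+\mathrm{opt})$, so $w(X_2)\le\varepsilon\cdot\mathrm{opt}$. Summing over the two rounds proves the lemma. ∎

**Lemma 3.3.** *Whenever $(\ast)$ holds, $\sum_TW_T\le2D\,w(Z)$, where $T$ ranges over the trees of $F$.*

*Proof.* Let $Z_\lambda$ be the set of vertices of $Z$ of weight at least $\lambda$. Suppose that $N$ trees have more than $2D$ neighbors in $Z_\lambda$, with $m$ such incidences in all. Then $N\le m/(2D)$, and $m\le D(N+|Z_\lambda|)$ by Lemma 2.3. Thus $m\le2D|Z_\lambda|$. These incidences include all those between a tree and a secondary neighbor in $Z_\lambda$. Integrate over $\lambda$. ∎

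**Lemma 3.4.** *Round 3 promotes weight $O(DW_T/\varepsilon^2)$ from a tree $T$. Moreover, for every $v\in T$ there is a set of weight at most $(1+\varepsilon)w(v)$ that meets every cycle of $G-X$ through $v$, and that consists of special vertices and vertices of the final $Z$.*

*Proof.* A selected vertex has $a(v)-b(v)>\varepsilon w(v)$. The sum of $a(v)-b(v)$ over $T$ telescopes to at most the total price, which is $O(DW_T/\varepsilon)$ by $(\ast)$. The other promoted vertices weigh $O(DW_T/\varepsilon)$ in total. This proves the first claim.

If $v$ is selected or lies in $Q_T$, take $\{v\}$. Otherwise there are two cases.

Suppose that $w(v)\ge W_T/\varepsilon$. Take all the secondary neighbors of $T$. If $v$ is on the spine, also take the chosen lightest inner vertex of its path. A cycle through $v$ that avoids the secondary neighbors must pass through $v$ along the spine, so it contains that whole path.

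Suppose that $w(v)<W_T/\varepsilon$. Let $T_v$ be the subtree reached by descending from $v$ without entering selected vertices. Then $a(v)$ is the total price of the neighbors of $T_v$ outside $T$, plus the weight of the selected vertices just below $T_v$. Since $a(v)\le(1+\varepsilon)w(v)<2W_T/\varepsilon$, none of these neighbors is principal. Take these neighbors and these selected vertices, of total weight $a(v)$. Their removal leaves $T_v$ attached by at most one edge, so no cycle passes through $v$. ∎

Replace each vertex of $O$ that lies in a tree of round 3 by its set from Lemma 3.4. This turns $O\setminus X$ into a feedback vertex set of $G-X$ that uses only $Z$ and special vertices. The corresponding vertices of $H$ form a feedback vertex set of weight at most $(1+\varepsilon)^2w(O\setminus X)$, because what remains of $H$ is a minor of a forest.

Conversely, take a feedback vertex set of $H$ of finite weight. Replace each contracted vertex in it by its special vertex $q\in Q_T$ and all the secondary neighbors of $T$. The weight does not increase, and the vertices of $T$ off the spine then lie on no cycle. A surviving cycle of $G-X$ would therefore give a surviving cycle of $H$, since we contracted only edges of a forest.

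Together with Lemmas 3.1–3.3, this proves the following.

**Theorem 3.5.** *Given a weighted $d$-tame graph, one can compute in polynomial time a partition $V=X\cup Z\cup F$ and a weighted graph $H$ with these properties.*

*(i) $F$ induces a forest, $(\ast)$ holds, and $w(Z)\le(d/\varepsilon)^{O(1)}\,\mathrm{opt}$.*

*(ii) $H$ arises from $G-X$ by contracting each tree of $F$ to $O(d)$ vertices, and $Z$ keeps its weights.*

*(iii) $w(X)+\mathrm{opt}(H)\le(1+O(\varepsilon))\,\mathrm{opt}$.*

*(iv) Every finite-weight feedback vertex set of $H$ yields one of $G-X$ of no larger weight.*

## 4 Reduction by Sampling: Bounding the Treewidth

In this section $G$ is any weighted $d$-degenerate region graph, and $0<\eta<1/2$. We describe one round of the algorithm. It starts from a tree decomposition with bags of size at most $k$, deletes an $O(\eta)$ fraction of the weight in expectation, and produces bags of size $(d\log k/\eta)^{O(1)}$.

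### 4.1 The algorithm

**Step 1: creating gaps.** Let $R=k/\eta$. Group the vertices by $\lfloor\log_Rw(v)\rfloor$ modulo $\lceil1/\eta\rceil$, and delete the lightest group. The remaining vertices fall into ***blocks*** $V_1,V_2,\dots$, from heavy to light. Weights within a block differ by a factor of at most $R^{\lceil1/\eta\rceil}$. Weights in consecutive blocks differ by a factor of at least $R$. We write $V_{<j}$, $V_{\ge j}$ and $V_{>j}$ for the corresponding unions of blocks.

The next two steps need some definitions. Let
$$p=\eta/d,\qquad\Delta=d+1+\frac{2\kappa}{p\eta},$$
and let $M$ contain each remaining vertex independently with probability $p$. A vertex is ***hit*** if it is in $M$, has an earlier neighbor in $M$, or has a heavier neighbor in $M$.

Let $Q\subseteq V_{\ge j}$ be connected and let $u\in Q$. Remove the hit vertices from $Q$, and take the component of $u$. The ***load*** $\ell_j(u,Q)$ is the number of vertices of $V_{<j}$ that are adjacent to this component and are not hit. The load is zero if $u$ is hit. It can only decrease when $Q$ shrinks.

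Call $Q$ ***bad*** if $\Pr[\ell_j(u,Q)>\Delta]\ge2\eta$ for some $u\in Q$. To *test* $Q$, we estimate these probabilities from $O(\eta^{-2}\log n)$ fresh samples, and reject $Q$ if some estimate is at least $3\eta$. With high probability, every rejected set is bad, and in every accepted set all these probabilities are at most $4\eta$. We assume this from now on.

**Step 2: breaking the bad sets.** Do the following separately for each $j$, each time starting from all of $V_{\ge j}$. Root the tree decomposition and visit its nodes from the leaves up. At a node $\tau$, let $U_\tau$ be the set of vertices of $V_{\ge j}$ that occur only in the subtree of $\tau$ and have not yet been deleted or set aside. Test the components of $G[U_\tau]$. If one is rejected, delete the vertices of $V_{\ge j}$ in the bag of $\tau$, and set aside the rest of $U_\tau$.

For a vertex $u\in V_j$ that survives this sweep, let $Q(u)$ be its component among the vertices of $V_{\ge j}$ not deleted by the sweep.

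**Step 3: sampling.** Draw $M$ afresh. Delete all hit vertices, and every $u\in V_j$ with $\ell_j(u,Q(u))>\Delta$. Let $G'$ be the graph that remains after steps 1–3.

**Step 4: separating each block.** Define a graph $G_j$ on the vertices of $V_j$ that remain in $G'$. Two vertices are joined if they are adjacent, or if both are adjacent to the same component of $G'[V_{>j}]$. Apply Lemma 4.4 below to each $G_j$.

### 4.2 Analysis

The main point is that step 2 deletes few bags. The double counting in the proof is in the style of Gärtner and Welzl [GW01].

**Lemma 4.1.** *Any family of pairwise disjoint and nonadjacent bad subsets of $V_{\ge j}$ has at most $|V_{<j}|$ members.*

*Proof.* Fix a bad set $Q$, a vertex $u$ that witnesses this, and a host vertex $x\in R_u$. Let the *cell* $C(M)$ be the component containing $x$ in the subgraph of the host induced by
$$\bigcup_{v\in Q}R_v\ \setminus\bigcup_{g\in M\cap V_{<j}}R_g .$$
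The cell is empty if $x$ has been removed. Let $J(M)$ be the set of those $g\in I(M)\cap V_{<j}$ for which $R_g$ is adjacent to the cell in the host.

A vertex of $Q$ that is not hit has no neighbor in $M\cap V_{<j}$. So the regions of the component that defines $\ell=\ell_j(u,Q)$ lie in the cell, and $R_g$ meets the cell for every $g$ counted by $\ell$. At most $d+1$ of these regions contain $x$, since the corresponding vertices form a clique.

Take any other vertex $g$ counted by $\ell$, and add it to $M$. As $g$ was not hit, it belongs to $I(M\cup\{g\})$. The new cell contains $x$, is contained in the old cell, and is adjacent to $R_g$. Therefore
$$g\in J(M\cup\{g\})\subseteq J(M)\cup\{g\}.$$
The map $(M,g)\mapsto(M\cup\{g\},g)$ is injective, and it multiplies the probability of the sample by $p/(1-p)\ge p$. It follows that
$$p\cdot\mathbf E\Bigl[\max(\ell-d-1,0)\cdot\mathbf 1_{|J|<2\kappa}\Bigr]\ \le\ \mathbf E\Bigl[|J|\cdot\mathbf 1_{|J|\le2\kappa}\Bigr]\ \le\ 2\kappa .$$
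By Markov's inequality, $\Pr[\ell>\Delta\text{ and }|J|<2\kappa]\le\eta$. Since $Q$ is bad, $\Pr[|J|\ge2\kappa]\ge\eta$.

Now fix $M$, and suppose that $N$ sets of the family have $|J|\ge2\kappa$. Their cells and the regions of $I(M)\cap V_{<j}$ are pairwise disjoint connected sets of the host. Contracting them gives
$$2\kappa N\le\kappa\,(N+|M\cap V_{<j}|).$$
Hence $\mathbf E[N]\le p|V_{<j}|$, and the family has at most $p|V_{<j}|/\eta\le|V_{<j}|$ members. ∎

**Lemma 4.2.** *Steps 1–3 delete expected weight $O(\eta)\,w(V)$. For every $j$, each component of $G'[V_{\ge j}]$ has at most $\Delta$ neighbors in $G'$.*

*Proof.* Step 1 costs at most $\eta\,w(V)$.

Suppose that the sweep for $j$ rejects a set at $\tau$. Every neighbor of $U_\tau$ in $V_{\ge j}$ occurs in the subtree of $\tau$, so after this node it has been deleted or set aside. Thus sets rejected at different nodes are disjoint and nonadjacent. By Lemma 4.1, the sweep deletes at most $k|V_{<j}|$ vertices. Charge $k$ of them to each vertex of $V_{<j}$. A vertex $g\in V_i$ is charged a weight of at most $\sum_{j>i}k\,w(g)R^{i-j}\le2\eta\,w(g)$.

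By (1), the hit vertices have expected weight at most $p(1+2d)\,w(V)\le3\eta\,w(V)$. Each set $Q(u)$ is contained in an accepted set, tested either at a child of the node where $u$ was set aside or at the root. So the load of $u$ exceeds $\Delta$ with probability at most $4\eta$.

Finally, let $P$ be a component of $G'[V_{\ge j}]$. Let $u$ be its heaviest vertex, with $u\in V_i$. All neighbors of $P$ in $G'$ lie in $V_{<i}$, and they are counted by $\ell_i(u,Q(u))\le\Delta$. ∎

**Lemma 4.3.** *Each $G_j$ is an $O(\Delta)$-degenerate region graph.*

*Proof.* Enlarge the region of each vertex by the regions of the adjacent components of $G'[V_{>j}]$. The enlarged regions represent $G_j$.

Let $A$ be a set of vertices of $G_j$. For each edge $fg$ of $G_j[A]$ that is not in $G$, fix a component $P$ responsible for it. Sample $M'\subseteq A$ at rate $q=1/(2\Delta+4d)$. Say that $fg$ *survives* if $f,g\in I(M')$ and no other neighbor of $P$ is sampled. This has probability at least $q^2(1-q(\Delta+2d))=q^2/2$.

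Different surviving edges have different components. The union of the regions of $P$ contains a path from $R_f$ to $R_g$ that avoids all other sampled regions. So the surviving edges form a minor of the host, and their expected number is at most $\kappa q|A|$. Hence $G_j[A]$ has at most $(d+2\kappa/q)|A|=O(\Delta|A|)$ edges. ∎

**Lemma 4.4.** *Consider a $\Delta'$-degenerate region graph whose weights differ by a factor of at most $2^L$, where $L\ge1$. One can delete an $O(\eta)$ fraction of its weight and find a tree decomposition of the rest with bags of size $O(\Delta'L^3/\eta^2)$.*

*Proof.* We first derive a weighted separator. Consider an induced subgraph whose weights are at most $\lambda$ and sum to at most $W$, where $W/\lambda$ is at least a large constant times $\Delta'$. Replace each vertex $v$ by $\lceil n\,w(v)/\lambda\rceil\le n$ copies with the same region. The new graph has $N\le n(W/\lambda+1)$ vertices and at most $(\Delta'+1)nN$ edges. Apply Theorem 2.1, and delete those $v$ whose copies all lie in the separator. They weigh $O(\sqrt{\Delta'\lambda W})$. Every remaining component weighs at most
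$$\tfrac23(W+\lambda)+O(\sqrt{\Delta'\lambda W})\le\tfrac34W .$$

Let $B$ be a large constant times $\Delta'L^2/\eta^2$. Let $w_{\max}$ and $w_{\min}$ be the extreme weights of the whole graph. To decompose a subgraph of weight $W$, put $\lambda=\min(w_{\max},W/B)$. Fewer than $B$ vertices are heavier than $\lambda$. Put these into all bags for this subgraph, apply the weighted separator to the other vertices, and recurse on the components.

Each call deletes an $O(\sqrt{\Delta'\lambda/W})$ fraction of its weight. Along a path of the recursion, $W$ decreases geometrically. The calls with $\lambda=w_{\max}$ put nothing into the bags, and their fractions sum to $O(\sqrt{\Delta'/B})$. There are $O(L)$ other calls, because the recursion ends once $W<Bw_{\min}$. So the fractions on any path sum to $O(L\sqrt{\Delta'/B})=O(\eta)$, and the bags have size $O(BL)$. ∎

We now assemble the blocks. For each component $P$ of $G'[V_{\ge j}]$ that meets $V_j$, restrict the decomposition of $G_j$ to $P$, and add the at most $\Delta$ neighbors of $P$ to every bag. Vertices deleted in step 4 are omitted throughout.

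Let $P'$ be a component of $P\setminus V_j$. Its neighbors in $V_j$ form a clique of $G_j$, and its other neighbors are neighbors of $P$. So some bag contains them all, and we attach the decomposition of $P'$ to that bag. The result is a tree decomposition of the remaining graph. Since $L=O(\eta^{-1}\log(k/\eta))$, its bags have size $(d\log k/\eta)^{O(1)}$. This completes one round.

Start with a single bag, so $k_0=n$. Run round $i$ with $\eta/\log k_i$ in place of $\eta$, which gives the bound $k_{i+1}=(d\log k_i/\eta)^{O(1)}$. Continue as long as $k_{i+1}\le\sqrt{k_i}$. The numbers $\log k_i$ at least halve in each round, so the total expected loss is $O(\eta)\,w(V)$. When the process stops, $k_i=(d/\eta)^{O(1)}$. Rescaling $\eta$ and applying Markov's inequality gives the result of this section.

**Theorem 4.5.** *Let $G$ be a weighted $d$-degenerate region graph, and let $0<\eta<1/2$. In time polynomial in the input size and $1/\eta$ one can compute, with probability at least $1/2$, a set $Y$ with $w(Y)\le\eta\,w(V)$ and a tree decomposition of $G-Y$ of width $(d/\eta)^{O(1)}$.*

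## 5 The Approximation Scheme

### 5.1 The algorithm

By Lemma 2.2 we may assume that $G$ is $d$-tame with $d=O(1/\varepsilon)$. Compute $X$, $Z$, $F$ and $H$ by Theorem 3.5. Define principal neighbors, secondary neighbors and $W_T$ anew for the trees $T$ of this final forest.

We build a region graph $G^*$ with two kinds of vertices.

- Each $z\in Z$ is a vertex of weight $w(z)$. Its region is $R_z$ together with the regions of all trees of which $z$ is a principal neighbor.
- Each tree $T$ with $W_T>0$ is a vertex of weight $W_T$. Its region is $\bigcup_{v\in T}R_v$.

Thus $G^*$ arises by contracting the trees, joining each principal neighbor of a tree to all other neighbors of that tree, and dropping the trees with $W_T=0$.

Apply Theorem 4.5 to $G^*$ with $\eta=(\varepsilon/d)^C$, for a large constant $C$, and obtain a set $Y^*$. Let $Y$ consist of $Y^*\cap Z$ and the secondary neighbors of the trees in $Y^*$. Solve the problem exactly on $H-Y$. Add $Y$ to the solution, convert it by Theorem 3.5(iv), and output it together with $X$.

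### 5.2 Analysis

**Lemma 5.1.** *$G^*$ is $O(d^2)$-degenerate.*

*Proof.* Let $A$ be a set of vertices of $G^*$. It spans at most $d|A|$ edges of $G$. By Lemma 2.3, it spans at most $D|A|$ edges between $Z$ and the trees. Every other edge joins two vertices $z,z'$ that are nonadjacent in $G$ and are neighbors of a common tree $T$, with $z$ principal.

Sample $M\subseteq A\cap Z$ at rate $q=1/(4d)$, and let $I=I(M)$. By $(\ast)$, the graph $G[I\cup F]$ is triangle-free and hence $K_h$-minor-free. Let each tree choose a random principal neighbor. Contract the tree into this neighbor if it lies in $I$, and discard the tree otherwise.

The resulting minor has vertex set $I$, so its expected number of edges is at most $\kappa q|A|$. It contains $zz'$ with probability at least $(q^2/2)/(2D)$. Hence there are at most $4D\kappa|A|/q=O(d^2|A|)$ such edges. ∎

By Lemma 3.3 and Theorem 3.5(i), the total weight of $G^*$ is at most $(d/\varepsilon)^{O(1)}\mathrm{opt}$. For large enough $C$, therefore, $w(Y)\le w(Y^*)\le\varepsilon\cdot\mathrm{opt}$.

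Consider a tree that is not a vertex of $G^*-Y^*$. All its neighbors outside $Y$ are principal. They form a clique of $G^*-Y^*$, so they lie in a common bag. Attach to that bag a new bag that holds them and the tree. Then replace every tree, in every bag, by its $O(d)$ vertices in $H$, and remove $Y$.

This gives a tree decomposition of $H-Y$ of width $k=(1/\varepsilon)^{O(1)}$. Standard dynamic programming solves the problem on it in time $2^{O(k\log k)}n^{O(1)}$. The output is a feedback vertex set of weight at most
$$w(X)+w(Y)+\mathrm{opt}(H)\le(1+O(\varepsilon))\,\mathrm{opt}.$$
Rescaling $\varepsilon$ gives the main result.

**Theorem 5.2.** *Let $G$ be a vertex-weighted graph that excludes a fixed minor, or the intersection graph of a given family of weighted pseudo-disks. For every $\varepsilon>0$ one can compute, with probability at least $1/2$, a feedback vertex set of weight at most $(1+\varepsilon)\,\mathrm{opt}$. The running time is $2^{(1/\varepsilon)^{O(1)}}$ times a polynomial in the input size.*

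### 5.3 Remarks

**Success probability.** Repeating the algorithm $r$ times and keeping the lightest solution reduces the failure probability to $2^{-r}$.

**Working without the geometry.** The arrangement is used only in Lemma 2.2, to find cliques of size $O(1/\varepsilon)$. These can instead be found by exhaustive search in time $n^{O(1/\varepsilon)}$. So there is a randomized PTAS even when only the intersection graph is given.
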